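\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[An elementary lower bound for $\CL(n)$]{An elementary quadratic lower bound for the Hilbert number of piecewise linear vector fields\\ with algebraic discontinuity set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CL(n)$ be the maximum number of limit cycles of a planar piecewise linear vector field whose two zones are separated by a branch of an algebraic curve of degree $n$. Using a second order Melnikov analysis, Novaes proved that $\CL(2k)\geq k^2+2k+1$ and $\CL(2k+1)\geq k^2+2k+3$ for $k>1$. Here, a short proof of these estimates is given. Two linear nodes with polynomial orbits are kept fixed, and only the discontinuity curve $y=x^n$ is perturbed. The argument treats all degrees at once, involves no integrals, and yields the stronger estimate $\CL(n)\geq (n^2+3n-6)/2$.
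\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Hilbert's sixteenth problem asks, in its second part, how many limit cycles a planar polynomial vector field of a given degree can have. For discontinuous vector fields, the question is already nontrivial when the pieces are linear. With two zones separated by a straight line, three limit cycles were found numerically by Huan \& Yang \cite{HY12} and established rigorously by Llibre \& Ponce \cite{LP12}. A recent preprint by Xu \& Yu \cite{XY26} announces that three is the maximum.

More limit cycles appear when the line is bent. Braga \& Mello \cite{BM14} conjectured that any number of them can be produced in this way, and Novaes \& Ponce \cite{NP15} confirmed it by deforming the discontinuity line of a piecewise linear center. This leads one to restrict the complexity of the curve. Accordingly, let $\CL(n)$ be the supremum of the number of crossing limit cycles among the planar piecewise linear vector fields whose two zones are separated by a branch of an algebraic curve of degree $n$. As usual, linear vector fields may have constant terms, and trajectories follow Filippov's convention \cite{F88}. A \emph{crossing limit cycle} is an isolated periodic orbit that meets the discontinuity curve only at points where both vector fields are transversal to it and point to the same side.

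Gasull et al.\ \cite{GTZ20} obtained $\CL(n)\geq[n/2]$. Andrade et al.\ \cite{ACCN21} did better in low degrees, with $\CL(2)\geq4$ and $\CL(3)\geq8$, among other estimates. In response to Problem 18 of Gasull's list \cite{G21}, Novaes \cite{N22} proved the first quadratic lower bound, namely
\begin{equation}\label{eq:novaes}
\CL(2k)\geq k^2+2k+1\quad\text{and}\quad \CL(2k+1)\geq k^2+2k+3\quad\text{for every integer } k>1.
\end{equation}
His proof combines the second order Melnikov function of Bastos et al.\ \cite{BBLN19}, Chebyshev systems, and a pseudo-Hopf bifurcation, and it deals separately with odd and even degrees. The purpose of this paper is to prove \eqref{eq:novaes} without these tools. The simpler argument also doubles the leading coefficient of the bound.

\begin{mtheorem}\label{main}
For every integer $n\geq2$,
\[
\CL(n)\geq \frac{n^2+3n-6}{2}.
\]
In particular, the estimates \eqref{eq:novaes} hold.
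\end{mtheorem}

For instance, one gets $\CL(4)\geq11$, $\CL(5)\geq17$, $\CL(6)\geq24$, and $\CL(7)\geq32$, where \eqref{eq:novaes} gives $9$, $11$, $16$, and $18$. For $n=2$ and $n=3$, the estimates of \cite{ACCN21} are better than that of Theorem \ref{main}.

The limit cycles will be found for the two linear vector fields
\begin{equation}\label{eq:fields}
X^{\pm}(x,y)=\big(\pm x,\ \pm n\,y+n-(n-1)\,x\big),
\end{equation}
separated by a curve $y=x^n+\e P(x,y)$, where $P$ is a polynomial of degree at most $n$.

Two ideas are borrowed. Keeping the vector fields of a piecewise linear center fixed while moving the discontinuity curve comes from \cite{NP15}. Perturbing a monomial curve, on which the monomials $x^iy^j$ become quadratically many distinct powers of $x$, comes from \cite{N22}. The new ingredient is the pair \eqref{eq:fields}. Its orbits are graphs of polynomials, so the closing condition is explicit, and all but three of the monomials of degree at most $n$ contribute to it independently at first order in $\e$.

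Section \ref{sec:periodic} reduces the search for limit cycles to a scalar equation, and Theorem \ref{main} is proven in Section \ref{sec:proof}. The integer $n\geq2$ is fixed throughout.

\section{Periodic solutions for two linear nodes separated by a graph}\label{sec:periodic}

Along $X^{\pm}$, both $u=x^n$ and $u=y\mp(x-1)$ satisfy $\dot u=\pm n\,u$. Thus, on the half-plane $x>0$, the vector field $X^\pm$ has the first integral
\[
H^{\pm}(x,y)=\frac{y}{x^n}\mp K(x),\quad\text{where}\quad K(x)=\frac{x-1}{x^n}.
\]
Its orbits there are the graphs $y=c\,x^n\pm(x-1)$, $c\in\R$. They run from left to right for $X^+$ and from right to left for $X^-$.

Denote $x_0=n/(n-1)$. Since $K'(x)=(n-(n-1)x)/x^{n+1}$, the function $K$ increases on $[1,x_0]$, starting from $K(1)=0$, and decreases to $0$ on $[x_0,\infty)$. Hence, for each $b>x_0$, there is exactly one $\sigma(b)\in(1,x_0)$ such that
\[
K(\sigma(b))=K(b).
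\]
The function $\sigma$ is analytic, because $K'\neq0$ on $(1,x_0)$. In addition,
\begin{equation}\label{eq:sigma}
\sigma(b)-1=\sigma(b)^nK(b)=\CO(b^{1-n})\quad\text{as}\quad b\to\infty.
\end{equation}
For a function $f$ of one variable, define
\[
\Delta f(b)=\frac{f(b)}{b^n}-\frac{f(\sigma(b))}{\sigma(b)^n},\qquad b>x_0.
\]
Notice that $\Delta$ is linear and annihilates $x^n$. The next result shows that $\Delta f$ plays the role of a displacement function for the discontinuity curve $y=f(x)$.

\begin{proposition}\label{prop:cycles}
Given $B>x_0$, let $T=\{(x,y):\,1\leq x\leq B,\ |y-x^n|\leq B\}$. There exists $\delta>0$ with the following property. Suppose that $f$ is analytic on $[1,B]$, that $\|f-x^n\|_{C^2[1,B]}<\delta$, and that $Z$ is a piecewise vector field given on $T$ by
\begin{equation}\label{eq:Z}
Z(x,y)=\begin{cases}X^+(x,y),& y>f(x),\\ X^-(x,y),& y<f(x).\end{cases}
\end{equation}
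Then, for each isolated zero $b\in(x_0,B)$ of $\Delta f$, the vector field $Z$ has a crossing limit cycle in $T$ whose rightmost point is $(b,f(b))$.
\end{proposition}

\begin{proof}
Let $a=\sigma(b)$, $\kappa=K(a)=K(b)$, and $C=f(a)/a^n=f(b)/b^n$. The graph of
\[
y^{\pm}(x)=C\,x^n\pm\big(x-1-\kappa\,x^n\big)
\]
is an orbit of $X^\pm$ through both $(a,f(a))$ and $(b,f(b))$. Since $|C-1|<\delta$ and $0\leq x-1-\kappa x^n\leq B-1$ on $[a,b]$, the two arcs over $[a,b]$ lie in the interior of $T$, provided that $\delta B^n<1$.

The functions $\varphi_{\pm}=\pm(y^{\pm}-f)$ vanish at $a$ and $b$. Since $\kappa\geq K(B)>0$, on $[1,B]$ they satisfy
\[
\varphi_{\pm}''(x)=-n(n-1)\,\kappa\,x^{n-2}\pm\big(C\,x^n-f(x)\big)''\leq-2K(B)+\CO(\delta),
\]
where the implied constant depends only on $n$ and $B$. Take $\delta$ so small that the right-hand side is negative. By strict concavity,
\[
\varphi_\pm>0\ \text{ on }(a,b)\quad\text{and}\quad\varphi_\pm'(a)>0>\varphi_\pm'(b).
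\]
Thus, the arc of $X^+$ goes from $(a,f(a))$ to $(b,f(b))$ above the graph of $f$, and the arc of $X^-$ returns below it. Along these arcs, the time derivative of $y-f(x)$ is $x\,\varphi_\pm'(x)$. It is positive for both vector fields at $a$ and negative for both at $b$. Hence, the two arcs form a crossing periodic orbit $\Gamma$.

By transversality, any periodic orbit close enough to $\Gamma$ also consists of an arc of $X^+$ and an arc of $X^-$, with common endpoints $(a',f(a'))$ and $(b',f(b'))$, where $a'$ is close to $a$ and $b'$ is close to $b$. Each of $H^+$ and $H^-$ takes the same value at these two points. Subtracting the two equalities gives $K(a')=K(b')$, that is, $a'=\sigma(b')$. Adding them then gives $\Delta f(b')=0$. Since $b$ is an isolated zero, $b'=b$ and the orbit is $\Gamma$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

The polynomial $P$ is chosen in Section \ref{sec:prelim}. Proposition \ref{prop:cycles} is then applied to the curve $y=x^n+\e P(x,y)$ in Section \ref{sec:end}.

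\subsection{A preliminary result}\label{sec:prelim}

Let $\V$ be the real vector space spanned by the monomials $x^iy^j$ with $i+j\leq n$, except for $x$, $y$, and $x^n$. Its dimension is
\[
N=\frac{(n+1)(n+2)}{2}-3=\frac{n^2+3n-4}{2}.
\]
For $P\in\V$, denote $p(x)=P(x,x^n)$. The last step of the next proof is the standard passage from linear independence to sign changes (compare \cite{CGP05}).

\begin{lemma}\label{lem:signs}
There exist $P\in\V$ and points $x_0<b_1<\cdots<b_N$ such that $\Delta p(b_\ell)=(-1)^\ell$ for $\ell\in\{1,\ldots,N\}$.
\end{lemma}

\begin{proof}
Every monomial $x^iy^j$ of $\V$ has $i<n$. So the exponents $i+nj$ are pairwise distinct, and none of them equals $1$ or $n$. Thus, $p$ determines $P$, and $p$ has no terms in $x$ or $x^n$.

Assume that $\Delta p$ vanishes identically on $(x_0,\infty)$. From \eqref{eq:sigma},
\[
p(b)=b^n\,\frac{p(\sigma(b))}{\sigma(b)^n}=p(1)\,b^n+\CO(b)\quad\text{as}\quad b\to\infty.
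\]
Hence, $p(x)=p(1)\,x^n+\alpha\,x+\beta$ for some $\alpha,\beta\in\R$. The absence of terms in $x$ and $x^n$ gives $\alpha=p(1)=0$. So $p$ is a constant that vanishes at $1$, and $P=0$.

Therefore, the linear forms $P\mapsto\Delta p(b)$, for $b>x_0$, have no common zero other than $P=0$, which means that they span the dual of $\V$. Some $N$ of them form a basis, and the values of these can be prescribed at will.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:end}

Take $P$ and $b_1,\ldots,b_N$ from Lemma \ref{lem:signs}, and take $T$ and $\delta$ from Proposition \ref{prop:cycles} with $B=b_N$. Consider
\[
F_\e(x,y)=y-x^n-\e\,P(x,y),
\]
which has degree exactly $n$, because $P$ has no term in $x^n$.

For $|\e|$ small, $\partial F_\e/\partial y>0$ on $T$, while $F_\e$ is negative on the lower boundary of $T$ and positive on the upper one. Thus, the zero set of $F_\e$ in $T$ is the graph of a function $f_\e:[1,B]\to\R$. By the implicit function theorem, $f_\e(x)$ is analytic in $(x,\e)$, and
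\[
f_\e(x)=x^n+\e\,P(x,f_\e(x))=x^n+\e\,p(x)+\CO(\e^2).
\]
Consequently, $\|f_\e-x^n\|_{C^2[1,B]}<\delta$ for $|\e|$ small, and
\[
\Delta f_\e(b_\ell)=(-1)^\ell\,\e+\CO(\e^2),\qquad \ell\in\{1,\ldots,N\}.
\]
For $\e>0$ small, the function $\Delta f_\e$ therefore vanishes in each of the $N-1$ intervals $(b_\ell,b_{\ell+1})$. These zeros are isolated, since $\Delta f_\e$ is analytic and not identically zero. By Proposition \ref{prop:cycles}, any vector field given on $T$ by \eqref{eq:Z}, with $f=f_\e$, has at least $N-1$ crossing limit cycles. One such vector field is obtained by using $X^+$ where $F_\e>0$ and $X^-$ where $F_\e<0$.

It remains to see that a single branch of the curve $F_\e=0$ can serve as the discontinuity set. This curve is nonsingular for almost every $\e$. Indeed, a singular point at which $P\neq0$ makes $\e$ a critical value of $F_0/P$, and these values form a null set by Sard's theorem. The points of the curve at which $P=0$ are the finitely many points $(x,x^n)$ with $p(x)=0$, and each of them is singular for at most one $\e$, because $\nabla F_0\neq0$.

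Fix a small $\e>0$ for which the curve is nonsingular, and let $\Sigma$ be its connected component containing the graph of $f_\e$. By the Jordan curve theorem, $\Sigma$ divides the plane into two zones and is the boundary of both. One zone contains the part of $T$ above the graph, and the other contains the part below. Using $X^+$ in the first zone and $X^-$ in the second gives \eqref{eq:Z} on $T$. Hence,
\[
\CL(n)\geq N-1=\frac{n^2+3n-6}{2}.
\]

Finally, this number exceeds $k^2+2k+1$ by $k^2+k-4$ when $n=2k$, and it exceeds $k^2+2k+3$ by $k^2+3k-4$ when $n=2k+1$. Both differences are positive for $k>1$, so \eqref{eq:novaes} follows. \qed

\begin{remark}
The branch $\Sigma$ can be taken unbounded. Only the alternation of the signs of $\Delta p(b_\ell)$ was used. So, after perturbing $P$ slightly in $\V$ and replacing it by $-P$ if necessary, one may assume that its coefficient of $y^n$ is negative. For $\e>0$ small, one then has $F_\e(1,y)>0$ for all $y\geq2$ and $F_\e(x,0)<0$ for all $x\geq1$. These two half-lines avoid $\Sigma$ and start in $T$ on opposite sides of the graph of $f_\e$. Thus, both zones are unbounded, and $\Sigma$ is not an oval.
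\end{remark}

\end{document}
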